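\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ex}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\smallskip\noindent}

\title{Expansion load and the long-run invasion speed\\ of the spatial Muller's ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spatial Muller's ratchet of Foutel-Rodier and Etheridge with logistic competition, deme size of order $N$, and fitness $(1-s)^k$ for an individual carrying $k$ mutations. In the deterministic version of this model, deleterious mutations do not surf and the population spreads at the speed of its mutation-free members. We prove that the particle system behaves differently in the long run, however large $N$ is. For small $s$, all but a vanishing fraction of the demes are founded by individuals of fitness at most $1/(2(1-s))$, and the invasion speed is at most $(2(1-s))^{-1/2}$ times the deterministic speed, up to an error that vanishes as $N\to\infty$. This happens even though the mutation-free class survives and spreads linearly. We also find the polynomial time scales on which the load builds up, and the speed on each of them. The proof shows that each click at the front takes much longer than all earlier ones, and that fitter individuals cannot catch up until the front has lost half of its fitness.
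\end{abstract}

\section{Introduction}

When a population expands its range, new territory is settled by the offspring of the few individuals at the front. A mutation that arises there may be carried across a large region even if it is harmful. This is called \emph{gene surfing}, and the loss of fitness caused by repeated surfing of deleterious mutations is called \emph{expansion load}. Simulations and approximate calculations predict that expansion load can slow an invasion considerably \cite{P13,P15}. In an asexual population, each loss of the fittest class at the front is a local click of Muller's ratchet \cite{Muller}.

Foutel-Rodier and Etheridge \cite{FE} introduced a particle system, the \emph{spatial Muller's ratchet}, to study this phenomenon. In simulations they observed clicks at the front, followed by a slow recovery as fitter individuals arrive from behind. Madeira, Ortgiese and Penington have since given a rigorous treatment of the model. They constructed the infinite particle system \cite{MOP1}, proved a law of large numbers \cite{MOP2}, and analysed the limiting equations \cite{MOP3}. In the Fisher--KPP case they showed that the limit spreads at the speed of the mutation-free class, and that deleterious mutations do not surf it.

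The deterministic theory therefore has no expansion load, and the question that motivated the model is left for the particle system. Clicks at the front become rare as the deme size $N$ grows. One might expect their effect on the long-run speed to vanish as $N\to\infty$, as the effect of noise does for fronts with a single type \cite{BD,MMQ}.

We prove that it does not vanish. For weak selection and all large $N$, the front almost always carries enough mutations to have lost about half of its fitness, or more. Its long-run speed is below the deterministic speed by a factor of about $\sqrt2$, or more. These bounds do not weaken as the selection coefficient or the mutation probability decreases.

\medskip
\noindent\textbf{Structure of the article.} Section~\ref{s:model} contains the model and the results. In Section~\ref{s:disc} we explain the mechanism, compare with earlier work and outline the proofs. Section~\ref{s:local} collects local estimates. In Section~\ref{s:hold} we bound from below the time for which a class holds the front, and in Section~\ref{s:click} we bound from above the time needed to remove all fitter classes from it. The theorems are proved in Section~\ref{s:proofs}. Two calculus lemmas are in the appendix.

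\medskip
\noindent\textbf{Notation.} We write $\ell=\log N$ and $x^+=\max(x,0)$. Constants $C$ do not depend on $N$ and may change from line to line. All limits are as $N\to\infty$, with the other parameters fixed, and $N$ is always taken large. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-p})$ for every $p$.

\section{Model description and main results}\label{s:model}

Fix $m>0$ and $\mu,s\in(0,1)$, and put $s_k=(1-s)^k$. Individuals live in demes indexed by $\mathbb Z$. An individual is of \emph{class} $k$ if it carries $k$ mutations. Let $n_k(t,x)$ be the number of individuals of class $k$ in deme $x$ at time $t$, let $n=\sum_kn_k$, and let $u=n/N$. The dynamics are as follows.
\begin{itemize}
\item \emph{Migration.} Each individual jumps at rate $m$ to a uniformly chosen neighbouring deme.
\item \emph{Reproduction.} An individual of class $k$ gives birth in its own deme at rate $s_k$. The offspring is of class $k+1$ with probability $\mu$, and of class $k$ otherwise.
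\item \emph{Death.} An individual in deme $x$ dies at rate $u(t-,x)$.
\end{itemize}
This is the model of \cite{FE} without an Allee effect. In the notation of \cite{MOP1}, it has $q_+\equiv1$, $q_-(U)=U$ and $L=1$. We start from finitely many individuals.

In empty space class $k$ grows at rate $r_k=(1-\mu)s_k$. Put
\[
H(\lambda)=m(\cosh\lambda-1),\qquad I(w)=\sup_\lambda\,(\lambda w-H(\lambda)),\qquad c(r)=\min_{\lambda>0}\frac{H(\lambda)+r}{\lambda}.
\]
Thus $c(r)$ is the speed of a branching random walk with growth rate $r$. Let $c_k=c(r_k)$, and let $\lambda_k$ be the corresponding minimiser, so that $c_k=H'(\lambda_k)$, $I(c_k)=r_k$ and $I'(c_k)=\lambda_k$. The \emph{deterministic speed} is $c_0$. It is the lattice analogue of the speed $\sqrt{2m(1-\mu)}$ in \cite{FE,MOP3}, to which it is asymptotic as $m\to\infty$. Let
\[
K=\max\{k:s_k>1/2\}.
\]
Since $H(\lambda)/\lambda^2$ is increasing, $c(\rho r)\le\sqrt\rho\,c(r)$ for $\rho\le1$. Hence
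\begin{equation}\label{e:cK}
s_K\le\frac1{2(1-s)}\qquad\text{and}\qquad c_K\le\frac{c_0}{\sqrt{2(1-s)}}.
\end{equation}

\begin{assumption}[Weak selection]\label{a:weak}
We have $s\le s_*$, where $s_*=s_*(m,\mu)\in(0,1/9]$ is given by Lemma~\ref{l:small}.
\end{assumption}

Let $R_t$ be the position of the rightmost individual, and $R_t^{<k}$ that of the rightmost individual of class less than $k$ (with the value $-\infty$ if there is none). The \emph{founder} of a deme is the first individual to enter it. Let $F_t$ be the number of demes $x>0$ founded by time $t$ by an individual of class less than $K$.

\begin{theorem}\label{t:main}
Under Assumption~\ref{a:weak}, there exists $c_->0$ such that for every $\eps>0$ the following holds for all sufficiently large $N$.
\begin{enumerate}[(i)]
\item From every finite initial configuration, almost surely,
\[
\limsup_{t\to\infty}\frac{R_t}{t}\le c_K+\eps\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{F_t}{t}\le\eps .
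\]
\item From a single individual of class $0$, with probability at least $1-\eps$, class $0$ never dies out and $\liminf_{t\to\infty}R^{<1}_t/t\ge c_-$.
\end{enumerate}
\end{theorem}

On the event in (ii), the ratchet never clicks in the population as a whole. Nevertheless, all but an asymptotic fraction $\eps/c_-$ of the demes $x>0$ have a founder with at least $K$ mutations. By \eqref{e:cK}, these founders have lost nearly half of their fitness or more, and the long-run speed is bounded away from $c_0$ uniformly in large $N$.

Our second result describes how the load builds up. The equation
\[
H(\theta)+r_{k+1}=c_k\theta
\]
has two roots, which satisfy $0<\theta_k^-<\lambda_{k+1}<\lambda_k<\theta_k^+$. Put $\alpha_k=\theta_k^+/\theta_k^-$ and $\alpha_{-1}=0$. We show in Lemma~\ref{l:mono} that
\begin{equation}\label{e:mono}
1<\alpha_0<\alpha_1<\alpha_2<\dots<\frac{1+\sqrt s}{1-\sqrt s}\le2 .
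\end{equation}

\begin{theorem}\label{t:scales}
Under Assumption~\ref{a:weak}, start from a single individual of class $0$ at the origin. Let $0\le k\le K$, let $\beta\in(\alpha_{k-1},\alpha_k)$ and put $T=N^\beta$. Then $R_T/T\to c_k$ in probability. If $k\ge1$, then for every $\eps>0$,
\[
\PP\big(R_T^{<k}\le(c(r_0-r_k)+\eps)T\big)\to1,
\]
where $c(r_0-r_k)<c_k$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The deterministic speed is thus correct up to time $N^{\alpha_0-o(1)}$, and the speed then falls through $c_1,\dots,c_K$.
\item Theorem~\ref{t:main} does not determine the long-run speed. The bound $c_K$ is attained on the time scales of Theorem~\ref{t:scales}, but the speed may be smaller still at later times.
\item We keep $m$ fixed as $N\to\infty$. In the diffusive scaling of \cite{MOP2}, the exponents $\alpha_k$ have a common limit, and our argument does not apply.
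\end{enumerate}
\end{remark}

\section{Discussion}\label{s:disc}

\subsection{Why the load does not disappear}

Suppose that class $k$ leads a front moving at speed $c_k$. A mutant of class $k+1$ gains a lead $y$ over the tip with probability about $e^{-\theta_k^+y}$. Its descendants then build up to about $e^{\theta_k^-y}$ individuals at the tip of class $k$. If this is of order $N$, they shut class $k$ out of the empty habitat. This takes $y=\ell/\theta_k^-$, so a click takes time about $N^{\alpha_k}$.

Territory held by class $k$ has density $r_k$. Fitter individuals cross it at speed at most $c(r_0-r_k)$, which is less than $c_k$ exactly when $s_k>1/2$. They therefore cannot recover the front while it is held by a class $k\le K$. By \eqref{e:mono}, the time needed to reach class $K$ is negligible compared with the time for which class $K$ then holds the front. So the rarity of clicks does not help: whenever a fitter class returns to the front, it stays there for a negligible part of the next cycle.

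\subsection{Comparison with the literature}

The closest rigorous results are those of \cite{MOP2,MOP3}, which concern the infinite-population limit. In particular, \cite{MOP3} bounds the density of mutants by a multiple of the mutation-free density. Lemma~\ref{l:excess} is a counterpart of that bound for the particle system, with an error term that records the effect of the tip. The picture of clicks at the front followed by inner waves of recovery is due to \cite{FE}. Surfing of selected mutations was studied non-rigorously in \cite{HN,LHP,P13,P15}, and it is noted in \cite{LHP} that an inner wave may be too slow to catch the front.

Deterministic invasions in which a faster species runs ahead of a stronger one are analysed in \cite{GL}. The idea that a pulled front is governed by rare advances of single individuals comes from \cite{BDMM}. A ratio of roots such as $\alpha_k$ is the tail exponent of the total progeny of a subcritical killed branching random walk \cite{AHZ}. Following population sizes as powers of $N$ over times of order $\log N$ is a standard method in adaptive dynamics; see for example \cite{DM}. We use none of these results in the proofs. The only external tools are the spine decomposition \cite{HR} and the contour argument for oriented percolation \cite{Durrett}.

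\subsection{Overview of the proofs}

The system is not monotone (see \cite[Section~3.1]{MOP1}), so we cannot compare it with a convenient initial condition. We instead prove an estimate that is uniform over initial configurations, on a time block of length $N^\beta$ with $\alpha_{K-1}<\beta<\alpha_K$. It has three parts.

First, once a class at most $k$ has reached the front, a marker of the classes at most $k$ advances at speed nearly $c_k$ for time $N^{\alpha_k-o(1)}$. It leaves behind a barrier of density nearly $r_k$ (Proposition~\ref{p:hold}).

Second, at small cost we can make the front into a wave led by one class $i\le k$, with all fitter classes far behind (Lemma~\ref{l:ready}). This step rules out a fitter class that hovers near the front without leading it.

Third, from such a wave, class $i$ is pushed behind the barrier with probability $N^{-\alpha_i-o(1)}$ (Lemma~\ref{l:click}). Repeating the last two steps removes all classes below $K$ early in the block.

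\subsection{Glossary}

\begin{center}
\begin{tabular}{lll}
\toprule
Notation & Meaning & Defined in\\
\midrule
$h,\ \tau,\ d$ & grid step, long step, maximal displacement in time $\tau$ & Section~\ref{ss:good}\\
$b$, seed & number of individuals of class $\le k$; a point where $b\ge J$ & Section~\ref{ss:good}\\
$\ex$ & excess of the classes $>k$ & Lemma~\ref{l:excess}\\
$W_\lambda$, $Z$ & exponentially weighted mass; marker of the front & Section~\ref{s:hold}\\
$Q_j$ & position ahead of which the density is small & Section~\ref{s:click}\\
\bottomrule
\end{tabular}
\end{center}

\section{Local estimates}\label{s:local}

\subsection{The free process and the good event}\label{ss:good}

Give each individual its own random walk, birth clock, and unit-rate Poisson process of \emph{marks} on $[0,\infty)^2$. The coordinates of a mark are a time and a \emph{level}. Ignoring the marks gives a branching random walk, which we call the \emph{free process}. The ratchet is obtained by removing an individual, with its future offspring, at its first mark whose level is at most the current value of $u$ in its deme. The \emph{family} of an individual consists of itself and its descendants in the free process. In a family, the genealogy and the marks are independent of the motion. We write $\Delta$ for the generator of the walk and $p_t$ for its kernel.

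Let $M_j(t)$ be the mean size of a family founded by an individual of class $j$. Then $M_j'=r_jM_j+\mu s_jM_{j+1}$ and $M_j'\le s_jM_j$. Downward induction from an index $i$ with $s_i<r_j$ gives
\begin{equation}\label{e:mean}
e^{r_jt}\le M_j(t)\qquad\text{and}\qquad\sup_{i\ge j}M_i(t)\le C_je^{r_jt}.
\end{equation}
For $\eta\in(0,1)$, take $i_0$ with $s_{i_0}\le\eta$ and put $\omega_i=\eta^{\min(i,i_0)}$. These weights are bounded away from zero and satisfy
\begin{equation}\label{e:weights}
r_i\omega_i+\mu s_i\omega_{i+1}\le(r_i+\eta)\omega_i\qquad\text{for all }i.
\end{equation}

For integers $t\ge1$ and $x$, call the \emph{cell} $[t,t+1]\times\{x\}$ \emph{good} if, during $[t,t+1]$:
\begin{enumerate}[(a)]
\item $u\le D$ at $x-1$, $x$ and $x+1$;
\item the martingale parts of $n(\cdot,x)$ and of $n_i(\cdot,x)$, $i\le\ell$, oscillate by at most $N^{2/3}$.
\end{enumerate}
On good cells, $u$ and $n_i/N$ are Lipschitz in time up to an error $O(N^{-1/3})$.

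\begin{lemma}\label{l:cells}
There is a constant $D$ such that, for every finite initial configuration and every finite set $S$ of cells, the probability that no cell in $S$ is good is at most $\exp(-N^{1/4}\#S)$. Moreover, $\PP(\sup_{[t,t+1]}n(\cdot,x)>DN+y)\le e^{-y/C}$ for $t\ge1$ and $y\ge0$.
\end{lemma}

\begin{proof}
For a finite set $S'$ of demes, put $\varphi(y)=e^{-\operatorname{dist}(y,S')}$, $\Phi=\sum_y\varphi(y)\le3\#S'$ and $\Psi=\exp(\sum_y\varphi(y)n(y))$. By the Cauchy--Schwarz inequality, the drift of $\Psi$ is at most
\[
\Psi\sum_y\varphi(y)\Big(Cn(y)-\frac{n(y)^2}{2N}\Big)\le\Psi\Big(CN\Phi-\frac{(\log\Psi)^2}{4N\Phi}\Big).
\]
By Jensen's inequality, $\psi=(N\Phi)^{-1}\log\EE\Psi$ satisfies $\psi'\le C-\psi^2/4$. Hence $\EE[\Psi(t)\mid\mathcal F_{t-1}]\le e^{CN\#S'}$, whatever the configuration at time $t-1$.

Let $V$ count the visits to demes of $S'$ during $[t,t+1]$ by the families of the individuals alive at time $t$. The number of births and jumps of a family in unit time has an exponential moment. A family started at $y$ reaches $S'$ with probability at most $C\varphi(y)^2$. So $\EE[e^{\vartheta V}\mid\mathcal F_t]\le\Psi(t)$ for a small constant $\vartheta$, and
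\begin{equation}\label{e:visits}
\PP(V>DN\#S'/3+y\mid\mathcal F_{t-1})\le e^{-N\#S'-\vartheta y}
\end{equation}
for large $D$. This gives the second assertion.

If no cell of $S$ is good, we can find $\#S/12$ of them, with times of one parity and positions in one residue class modulo $3$, such that either all violate (a), or all satisfy (a) and violate (b). In the first case we apply \eqref{e:visits} to one time after another. In the second case, choose for each cell a martingale and a sign, and stop the martingale when (a) fails. It has unit jumps at rate at most $CN$, so its exponential supermartingale bounds the probability of the deviation by $\exp(-N^{1/3}/C)$. Martingales of different cells have no common jumps, so these bounds multiply. A union bound over the choices finishes the proof.
\end{proof}

From now on we assume that $\sum_xn(0,x)e^x\le1$, and consider times in $[1,N^2]$. All estimates are uniform over such initial configurations. Put
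\[
h=1/\lceil\ell\rceil,\qquad\tau=\lceil\sqrt\ell\,\rceil,\qquad d=\ell/\sqrt{\log\ell},\qquad J=\ell^2 .
\]
\emph{Grid times} are multiples of $h$. For a given $k$, let $b=\sum_{i\le k}n_i$. A \emph{seed} (of level $k$) is a point $(t,x)$ with $t$ a grid time and $b(t,x)\ge J$. The following hold w.o.p.

\begin{enumerate}[(G1)]
\item All cells with $|x|\le N^4$ are good, $n(t,x)\le|x|$ for $|x|>N^4$, and $R_t\le N^3$.
\item During the next $\tau$ units of time, the family of any individual in $[-N^4,N^4]$ stays within distance $d$ of it, and has at most $\ell^2e^{2\tau}$ members.
\item Fix $k$, constants $\rho$ and $\bar T$, and a step function $\delta(\cdot)$. Let $q_T(y)$ be the probability that the walk stays in $[-\rho,\rho]$ up to time $T$ and ends at $y$. For grid times $t$ and $T\le\bar T$ and for $|x|\le N^4$, if $u(t+t',\cdot)\le\delta(t')$ on $[x-\rho,x+\rho]$ for all $t'\le T$, then
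\begin{equation}\label{e:lower}
b(t+T,x+y)\ge\tfrac12e^{r_kT-\int_0^T\delta}\,q_T(y)\,b(t,x)-\ell^{3/2}.
\end{equation}
\end{enumerate}

Indeed, (G1) follows from Lemma~\ref{l:cells} and a first moment bound. For (G2), family sizes have geometric tails and $e^{2\tau}\PP(\mathrm{Poisson}(2m\tau)>d/2)\le\exp(-\ell\sqrt{\log\ell}/5)$. For (G3), count for each individual its descendants of the same class whose ancestral lines stay in the box, end at $x+y$, and have no mark below $\delta(\cdot)$. These counts are independent, and their second moments are at most a constant times their means, so a Chernoff bound applies. Taking $\delta\equiv D$, we see that at a seed $(t,x)$,
\begin{equation}\label{e:crude}
b(t+T,x+y)\ge b(t,x)/C\qquad\text{if $1\le T\le\bar T$ and $|y|\le\rho$, or if $T\le\bar T$ and $y=0$.}
\end{equation}

We make two conventions. First, by (G1), individuals to the left of $-N^4/2$ contribute less than $e^{-N}$ to every exponentially weighted sum below, and w.o.p.\ have no descendants to the right of $-N^3$. We ignore them.

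Second, the \emph{good event} is the intersection of (G1)--(G3) and the event in Lemma~\ref{l:excess}, for the finitely many choices of constants that we use. We stop the process when the good event first fails, and count any desired conclusion as true if this happens during the time interval under consideration. With this convention, our probability bounds hold conditionally on the past at stopping times. The convention changes the final probabilities by $o(1)$.

\begin{lemma}\label{l:first}
Let $\lambda,\eta>0$ and $g\ge0$, and put $\gamma=(H(\lambda)+g+\eta)/\lambda$. Let $\sigma\le\zeta$ be stopping times and let $x_0\ge-N^3$ be known at time $\sigma$. Let $\mathcal P$ be either the living individuals of class below some $j$, or the living descendants of a set of individuals chosen at time $\sigma$. Let $S(t)$ be the sum of $e^{\lambda x}$ over the positions of the members of $\mathcal P$. Suppose that during $[\sigma,\zeta)$ we have $r_i-u(t,x)\le g$ whenever a member of class $i$ is at $x>x_0$. Then, with probability at least $1-C/L$,
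\[
S(t)\le L\big(S(\sigma)+Ne^{\lambda x_0}\big)e^{\lambda\gamma(t-\sigma)}\qquad\text{for all }t\in[\sigma,\zeta].
\]
\end{lemma}

\begin{proof}
Let $\hat S$ be the same sum with the weights $\omega_i$. By \eqref{e:weights} and (G1), its drift is at most $\lambda\gamma\hat S+CNe^{\lambda x_0}$. So $e^{-\lambda\gamma t}(\hat S(t)+C'Ne^{\lambda x_0})$ is a supermartingale on $[\sigma,\zeta]$.
\end{proof}

\subsection{The density behind the front}

\begin{lemma}\label{l:equil}
Fix $k$ and $\eta>0$. Suppose that all cells meeting $\mathcal B=[t-\rho,t]\times[x-\rho,x+\rho]$ are good.
\begin{enumerate}[(a)]
\item If $\rho$ is large and $\delta$ is small, then $b\le\delta N$ on $\mathcal B$ implies $u(t,x)\le r_{k+1}+\eta$.
\item For each $\delta>0$, if $\rho$ is large, then $b\ge\delta N$ on $\mathcal B$ implies $u(t,x)\ge r_k-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take counterexamples with $\rho,N\to\infty$, and with $\delta\to0$ in case (a), recentred at the origin. Along a subsequence, $u$ and $u_i=n_i/N$ converge locally uniformly on $(-\infty,0]\times\mathbb Z$. Since $s_i\to0$, the limits are bounded solutions of
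\[
\partial_tu_i=\Delta u_i+r_iu_i+\mu s_{i-1}u_{i-1}-uu_i,\qquad\partial_tu=\Delta u+\sum_is_iu_i-u^2,
\]
where $u_{-1}=0$. The difference $u_\infty=u-\sum_iu_i\ge0$ satisfies $\partial_tu_\infty\le\Delta u_\infty-u_\infty^2$ for all negative times, so it vanishes.

Let $P$ be the solution operator of $\partial_t=\Delta-u$ from time $t-T$ to time $t$, and put $w_j=(Pu_j(t-T))(x)$. Motion and death do not depend on the class, so
\[
u(t,x)=\sum_jw_jM_j(T)\qquad\text{and}\qquad\sum_is_iu_i(t,x)=\sum_jw_jM_j'(T).
\]

In case (a), $w_j=0$ for $j\le k$. By \eqref{e:mean}, $M_j'/M_j\to r_j$ for each $j$ as $T\to\infty$, and $M_j'/M_j\le s_j\le r_{k+1}$ for all large $j$. Hence $\sum_is_iu_i\le r_{k+1}u$. Comparison with the logistic equation, started in the distant past, gives $u\le r_{k+1}$.

In case (b), $\sum_{j\le k}w_j\ge(\delta/D)\sum_jw_j$. By \eqref{e:mean}, the terms with $j>k$ are negligible as $T\to\infty$. Since $M_j'\ge r_kM_j$ for $j\le k$, we get $\sum_is_iu_i\ge r_ku$. As $u\ge\delta$, comparison gives $u\ge r_k$. Both conclusions contradict the choice of the sequence.
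\end{proof}

\begin{lemma}\label{l:persist}
For each $k$ there are an integer $T_1$ and constants $\delta_0,C>0$ such that, for every seed $(t,x)$,
\begin{equation}\label{e:double}
b(t+T_1,x+y)\ge\min\{2b(t,x),\delta_0N\}\qquad\text{for }|y|\le2 .
\end{equation}
Consequently $b(t',x')\ge\delta_0N$ at all grid times $t'\ge t_0$, where
\[
t_0=t+C\big(1+|x'-x|+\log^+(N/b(t,x))\big).
\]
For each $\eta>0$, we also have $u(t',x')\ge r_k-\eta$ for all $t'\ge t_0+C_\eta$.

If $b(t,x)\ge\delta_0N$, then \eqref{e:double}, and the bound $b(\cdot,x)>0$ on $[t,t+T_1]$, require only that the cells in a box $[t,t+T_1]\times[x-C,x+C]$ are good.
\end{lemma}

\begin{proof}
Let $\eta_1=(r_k-r_{k+1})/2$, and take $\rho_1,\delta_1$ from Lemma~\ref{l:equil}(a) for $\eta_1$. Let $\delta(\cdot)$ equal $r_k-\eta_1$ on $[\rho_1,T_1-1]$ and $D$ elsewhere. Choose $\rho$ and then $T_1$ so large that the coefficient of $b(t,x)$ in \eqref{e:lower}, with $T=T_1$, is at least $4$ for $|y|\le2$.

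If $b\le\delta_1N$ on $[t,t+T_1-1]\times[x-\rho-\rho_1,x+\rho+\rho_1]$, then Lemma~\ref{l:equil}(a) allows this choice of $\delta(\cdot)$, and $b$ doubles. Otherwise $b\ge\delta_1N/2$ at a grid point of that box, and \eqref{e:crude} gives $b(t+T_1,x+y)\ge\delta_0N$ for a small constant $\delta_0$. This proves \eqref{e:double}. Iterate it, use \eqref{e:crude} once to adjust the time, and apply Lemma~\ref{l:equil}(b) to get the next two assertions.

Finally, on good cells, $b$ minus its martingale part is a supersolution of $\partial_t=\Delta+r_k-\delta(\cdot)$ up to an error $O(N^{2/3})$. Comparison with the Dirichlet problem in the box gives \eqref{e:lower} with $CN^{2/3}$ in place of $\ell^{3/2}$. This is enough when $b(t,x)\ge\delta_0N$.
\end{proof}

\subsection{The excess of mutants}

The next lemma says that the classes above $k$ can exceed a fixed multiple of $b$ only through small errors, which grow at rate about $r_{k+1}$.

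\begin{lemma}\label{l:excess}
Fix $k$ and $\eta>0$ with $\bar r:=r_{k+1}+2\eta<r_k$. There is a constant $\Lambda$ such that the \emph{excess} $\ex=(\sum_{i>k}\omega_in_i-\Lambda b)^+$ satisfies $\ex\le n\le C(b+\ex)$ and, w.o.p., for all grid times $t$ and all $|x|\le N^4/2$,
\begin{equation}\label{e:excess}
\ex(t+h,x)\le e^{\bar rh}\,(p_h*\ex(t))(x)+C\ell^5\mathbf 1_{\{x\le R_{t+h}\}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf A$ be the matrix of birth rates, so that $(\mathbf A\phi)_i=r_i\phi_i+\mu s_i\phi_{i+1}$. Let $P=\exp(h(\Delta-u(t,\cdot)))$, so that $e^{-Ch}p_h\le P\le p_h$. For a fixed sequence $\phi$ with values in $[0,1]$, we claim that w.o.p.
\begin{equation}\label{e:sandwich}
\Big|\sum_i\phi_in_i(t+h,x)-\sum_i(e^{h\mathbf A}\phi)_i\,Pn_i(t)(x)\Big|\le Ch^2Pn(t)(x)+\ell^5 .
\end{equation}

By (G1), $u$ stays within $Ch$ of $u(t,\cdot)$ during $[t,t+h]$. The population therefore lies between the two populations obtained by killing at the marks below $(u(t,\cdot)\pm Ch)^+$. In each of these, families are independent given $\mathcal F_t$, and the mean of the $\phi$-weighted count at $x$ is within a factor $e^{Ch^2}$ of the second sum in \eqref{e:sandwich}. The contribution $X$ of a family started at $y$ satisfies $\EE[X^2e^X]\le Cp_h(x-y)$, because genealogy and motion are independent. A Chernoff bound with parameter $h^2/C$ now gives \eqref{e:sandwich}, with failure probability at most $4e^{-\ell^3/C}$.

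Let $\psi_i=\omega_i$ for $i>k$ and $\psi_i=-\Lambda$ for $i\le k$. For $i>k$, \eqref{e:weights} gives $(\mathbf A\psi)_i\le\bar r\psi_i-\eta\omega_i$. For $i\le k$ we have $(\mathbf A\psi)_i\le1-\Lambda r_k\le\bar r\psi_i-1$ if $\Lambda$ is large. So $e^{h\mathbf A}\psi\le e^{\bar rh}\psi-h/C$. Apply \eqref{e:sandwich} to the positive and negative parts of $\psi$. The term $-h/C$ absorbs the error of order $h^2$, and \eqref{e:excess} follows because $\ex$ vanishes to the right of $R$.
\end{proof}

\begin{lemma}\label{l:ray}
Fix $k$ and $\eta,\bar w>0$. There are an integer $T_0$, which can be taken arbitrarily large, and $\rho,\delta>0$ with the following property. Let $(t,x)$ be a seed, $|w|\le\bar w$ and $U\in T_0\mathbb N$. Suppose that $\ex\le\delta N$ at all grid points within distance $\rho$ of the segment $\{(t+t',x+wt'):0\le t'\le U\}$. Then
\[
b(t+U,x+\lfloor wU\rfloor)\ge\min\big\{\delta N,\ \min(b(t,x),\delta N)\,e^{(r_k-I(w)-\eta)U}\big\},
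\]
provided that the right-hand side is at least $J$.
\end{lemma}

\begin{proof}
Consider one step of duration $T_0$ and displacement $y$, with $|y-wT_0|\le1$. Take $\delta(\cdot)=\eta/4$ on $[0,T_0-1]$ and $D$ afterwards. By the local large deviation estimate for the walk, if $T_0$ and then the box are large, the coefficient in \eqref{e:lower} is at least $2e^{(r_k-I(w)-\eta)T_0}$. So if $u\le\eta/4$ in the box up to time $t+T_0-1$, then $b$ is multiplied by at least $e^{(r_k-I(w)-\eta)T_0}$.

Otherwise $u\ge\eta/8$ at some grid point of the box up to that time. If $\delta$ is small, then $n\le C(b+\ex)$ gives $b\ge N/C$ there, and \eqref{e:crude} gives $b(t+T_0,x+y)\ge\delta N$. Now iterate along the segment. The proviso ensures that each step starts from a seed.
\end{proof}

\section{Holding the front}\label{s:hold}

Write $W_\lambda(t)=\sum_xn(t,x)e^{\lambda x}$. A \emph{$k$-start with margin $\kappa>0$} is a grid stopping time $\sigma$, with a position $z\ge-\ell$ known at that time, such that
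\[
W_{\lambda_{k+1}}(\sigma)\le N^{1-\kappa}e^{\lambda_{k+1}z}
\]
and some individual of class at most $k$ is to the right of $z+4d$. Given $v<c_k$, define the \emph{marker}
\[
Z_t=\max\Big(\{z+v(t-\sigma)\}\cup\{x+v(t-t'):(t',x)\text{ a seed of level }k,\ \sigma\le t'\le t\}\Big).
\]
Then $Z_t-vt$ is non-decreasing, and $b<J$ ahead of the marker at grid times. The \emph{lead} of a position $x$ at time $t$ is $x-Z_t$.

\begin{proposition}\label{p:hold}
Let $k\le K$ and $\beta<\alpha_k$, and let $v<c_k$ be close enough to $c_k$. There are $\theta\in(0,\lambda_{k+1})$, $C_0$, and a choice of $\ex$, such that the following holds for every $\kappa,\eta>0$. After a $k$-start with margin $\kappa$, there is an event $\mathcal H$ of probability $1-o(1)$ on which, for all grid times $t\in[\sigma+\tau,\sigma+N^\beta]$:
\begin{enumerate}[(i)]
\item $R_t\le Z_t+\ell/\theta$, and $Z_t=x+v(t-t')$ for some seed $(t',x)$ with $t-C_0\le t'\le t$;
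\item $u(t',x)\ge r_k-\eta$ for all $x\in[z,Z_t+1]$ and $t'\ge t+C_0\ell$.
\end{enumerate}
Moreover, let $\eps>0$ and let $t-\sigma\in[\ell^2,N^\beta]$ be a fixed grid time. Outside an event of probability at most $N^{-\eps/C}$, on $\mathcal H$,
\begin{equation}\label{e:typical}
R_t\le Z_t+\eps\ell\qquad\text{and}\qquad\ex(t,x)\le N^\eps e^{\theta(Z_t-x)}\quad\text{for all }x.
\end{equation}
\end{proposition}

By (i) and \eqref{e:crude}, on $\mathcal H$ there is an individual of class at most $k$ within distance $O(1)$ of $Z_t$ at each of these times.

\begin{proof}
Choose $\theta\in(\theta_k^-,\lambda_{k+1})$ and $\theta'\in(\lambda_k,\theta_k^+)$ with $\theta'/\theta>\beta$. If $v$ is close to $c_k$ and $\bar r$ in Lemma~\ref{l:excess} is close to $r_{k+1}$, there is $\gamma>0$ such that
\[
H(\vartheta)+\bar r-v\vartheta\le-\gamma\qquad\text{for }\vartheta\in\{\theta,\theta'\}.
\]
Let $t_j=\sigma+j\tau$, and put
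\[
E(t)=\sum_x\ex(t,x)e^{\theta(x-Z_t)},\qquad E_j=E(t_j),\qquad Y_j=\sum_{x>Z_{t_j}}n(t_j,x)e^{\theta'(x-Z_{t_j})}.
\]
At the start, $n(\sigma,x)\le\min(DN,N^{1-\kappa}e^{-\lambda_{k+1}(x-z)})$. Hence $E_0\le N^{1-\kappa_1}$ for small $\kappa_1>0$. Also $Y_0\le N^{\theta'/\lambda_{k+1}}$, since $\theta'>\lambda_{k+1}$. Decrease $\kappa_1$ so that
\[
p:=(1-\kappa_1)\theta'/\theta>\max(\beta,\theta'/\lambda_{k+1}),
\]
and let $j_*$ be the first $j$ with $Y_j>N^p$. Let $\Gamma=e^{Cd}=N^{o(1)}$, for a large constant $C$.

\step{Step (1): The excess is controlled by the largest lead.}
By (G2), during $[t_j,t_{j+1}]$ all leads are at most $d+\log(1+Y_j)/\theta'$. Multiplying \eqref{e:excess} by $e^{\theta(x-Z_{t+h})}$ and summing gives
\begin{equation}\label{e:Erec}
E(t)\le e^{-\gamma(t-t_j)}E_j+\Gamma(1+Y_j)^{\theta/\theta'}\qquad\text{for grid times }t\in[t_j,t_{j+1}].
\end{equation}
It follows that
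\begin{equation}\label{e:before}
R_t\le Z_t+\ell/\theta\qquad\text{and}\qquad E(t)\le N^{1-\kappa_1/2}\qquad\text{up to time }t_{j_*}\ (\text{if }j_*\ge1).
\end{equation}
Note that $j_*\ge1$, by the bound on $Y_0$.

\step{Step (2): The largest lead is controlled by the excess.}
Let $j<j_*$. Ahead of the marker, $n\le C(J+\ex)$. So the individuals whose lead at time $t_{j+1}$ lies in $(0,4d]$ contribute at most $\Gamma(1+E_{j+1})$ to $Y_{j+1}$. By (G2), those with a larger lead descend from individuals with lead greater than $3d$ at time $t_j$.

Consider one such ancestor, at $x$. We claim that its descendants with lead greater than $4d$ contribute at most $\frac14e^{\theta'(x-Z_{t_j})}$ to $Y_{j+1}$ in conditional mean. Put $J'=(2d+1)J$, and split according to the behaviour of its family over the step.

Suppose first that the family has fewer than $J'$ members of class at most $k$ at the end of the step. This includes the case of an ancestor of class greater than $k$. On this event, those members produce mutants of class $k+1$ at total rate at most $J'$. By \eqref{e:mean}, the mean size of the family on this event is at most $CJ'\tau e^{r_{k+1}\tau}$.

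Next, the mean size of the family on the event that it has a mark below $N^{-\kappa_1/4}$ is at most $2\tau e^{2\tau}N^{-\kappa_1/4}=o(1)$. Both events are independent of the motion, and the marker advances by at least $v\tau$. Together they therefore contribute at most $CJ'\tau e^{-\gamma\tau}e^{\theta'(x-Z_{t_j})}$, and the prefactor tends to zero.

In the remaining case the family has at least $J'$ members of class at most $k$, and no such mark. By \eqref{e:before}, at most $CN^{1-\kappa_1/2}$ individuals are ahead of the marker at time $t_j$. By (G2), $u\le N^{-\kappa_1/4}$ to the right of $x-d-1$ throughout the step. So the whole family is alive at time $t_{j+1}$, and it forms a seed within distance $d$ of $x$. All its members then have lead at most $2d$, and it contributes nothing. This proves the claim.

\step{Step (3): A Lyapunov function.}
Put $V_j=Y_j+\Gamma E_j$. By Step (2) and \eqref{e:Erec}, on $\{j<j_*\}$,
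\[
\EE[V_{j+1}\mid\mathcal F_{t_j}]\le\tfrac14Y_j+\Gamma+2\Gamma e^{-\gamma\tau}E_j+2\Gamma^2(1+Y_j)^{\theta/\theta'}\le\tfrac12V_j+\Gamma^C .
\]
The last step is Young's inequality, and uses $\theta<\theta'$. Hence
\begin{equation}\label{e:V}
\EE[V_j;\,j\le j_*]\le2^{-j}V_0+N^{o(1)}.
\end{equation}
Summing Markov's inequality over $j$ gives $\PP(j_*\le N^\beta)\le(2V_0+N^{\beta+o(1)})N^{-p}\to0$. For $t_j\ge\sigma+\ell^2-\tau$, the first term in \eqref{e:V} is at most $1$. Markov's inequality, \eqref{e:Erec} and (G2) then give \eqref{e:typical}.

\step{Step (4): Seeds follow the marker.}
Call a seed $(t,x)$ \emph{leading} if $x=Z_t$. If there is no leading seed at time $\sigma$, then $Z_\sigma=z$ and the distinguished individual of the start has lead greater than $4d$. With probability $1-o(1)$ its family falls in the last case of Step (2), and then there is a leading seed by time $t_1$. Let $\mathcal H$ be the event that there is a leading seed by time $t_1$ and that $j_*>N^\beta$.

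Fix $w\in(v,c_k)$, and apply Lemma~\ref{l:ray} with $r_k-I(w)-\eta>0$ and $\lfloor wT_0\rfloor\ge vT_0$. Suppose that a leading seed $(t,x)$ is not followed by another within time $T_0$. Then $Z$ stays within $O(1)$ of $x$ during that time, so $\ex\le CN^{1-\kappa_1/2}$ near $(t,x)$ by \eqref{e:before}. The lemma gives a seed at $(t+T_0,x+\lfloor wT_0\rfloor)$, which is a contradiction. This proves (i).

By \eqref{e:before} and (G2), the marker jumps by at most $C\ell$ at a time, and $Z_{t_1}\le z+C\ell$. So each $x\in[z,Z_t+1]$ is within distance $C\ell$ of a seed formed by time $t$. Lemma~\ref{l:persist} gives (ii).
\end{proof}

\section{Removing the fitter classes from the front}\label{s:click}

Define
\[
Q_j(t)=\Big(\lambda_j^{-1}\log\big(W_{\lambda_j}(t)/N\big)\Big)^+.
\]
Since $n(t,x)\le N\min(D,e^{-\lambda_j(x-Q_j(t))})$, we have
\begin{equation}\label{e:Q}
Q_{j+1}\le Q_j+C\qquad\text{and}\qquad R-\ell/\lambda_j\le Q_j\le R^++C .
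\end{equation}
A time $t$ is \emph{$(j,\eps)$-exposed} if some individual of class at most $j$ is at or to the right of $Q_{j+1}(t)-\eps\ell$. No time is $(-1,\eps)$-exposed.

\begin{lemma}\label{l:slow}
Fix $j$ and $\eps,\eta>0$. Let $\mathcal O$ be the set of $(j-1,\eps)$-exposed times, and let $\sigma$ be a stopping time. With probability at least $1-C/L$, for all $t\ge\sigma$,
\[
W_{\lambda_j}(t)\le L\big(W_{\lambda_j}(\sigma)+N\big)\exp\big((\lambda_jc_j+2\eta)(t-\sigma)+|\mathcal O\cap[\sigma,t]|\big).
\]
\end{lemma}

\begin{proof}
Let $\hat W$ be $W_{\lambda_j}$ with the weights $\omega_i$. At times outside $\mathcal O$, the classes below $j$ contribute at most $CN^{-\lambda_j\eps}(\hat W+N)$ to it. By \eqref{e:weights}, the drift of $\hat W+N$ is at most $(\lambda_jc_j+2\eta+\mathbf 1_{\mathcal O})(\hat W+N)$.
\end{proof}

\begin{lemma}\label{l:force}
Let $j\le K$ and let $\eps$ be small. After a $(j,\eps)$-exposed stopping time, a $j$-start with margin $\eps$ occurs within time $\ell$ with probability at least $N^{-C\eps}$.
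\end{lemma}

\begin{proof}
Write $\lambda=\lambda_{j+1}$, and let $x$ be the position of the exposed individual, so that $W_\lambda\le N^{1+\lambda\eps}e^{\lambda x}$. Let $y=\lceil(1+(H(\lambda)+3)/\lambda)\eps\ell\rceil$. Wait a time $t=\eps\ell+O(h)$ that ends on the grid. With probability at least $N^{-C\eps}$, the individual makes $y$ jumps to the right and none to the left, and has no mark below $D$.

Given this, the mean of $W_\lambda$ at the end is at most
\[
e^{(H(\lambda)+1)t}\big(N^{1+\lambda\eps}e^{\lambda x}+(1+t)e^{\lambda(x+y)}\big)\le N^{1-2\eps+o(1)}e^{\lambda(x+y)}.
\]
Take $z=x+y-5d$ and apply Markov's inequality.
\end{proof}

\subsection{Reaching a wave led by a single class}

A grid time $t$ is \emph{$(i,\eps)$-ready} if there is an individual of class $i$ at a position $z\ge0$ such that
\[
W_{\lambda_i}(t)\le N^\eps e^{\lambda_iz}\qquad\text{and}\qquad R_t^{<i}\le z-\ell^2 .
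\]

\begin{lemma}\label{l:ready}
For $j\le K$ and $\eps'>0$ there is $\eps>0$ with the following property. After a $(j,\eps)$-exposed stopping time, with probability at least $N^{-\eps'}$, an $(i,\eps')$-ready time with $i\le j$ occurs within time $2(j+1)\ell^4$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $\eps_1$ be given by the statement for $j-1$ and $\eps'/2$; for $j=0$ it is arbitrary. By Lemma~\ref{l:force}, if $\eps$ is small, we reach a $j$-start $(\sigma,z)$ with probability at least $N^{-\eps'/3}$. Measure time from $\sigma$. By the induction hypothesis, it suffices to show that with probability $1-o(1)$, the interval $[0,\ell^4]$ contains a $(j-1,\eps_1)$-exposed time or a $(j,\eps')$-ready time. So suppose that it contains no such exposed time.

Write $\lambda=\lambda_j$, $c=c_j$ and $f=\lambda^{-1}\log W_\lambda$. Since $r_0-r_j<r_j$, we can fix $\eta$ and $v$ with $c(r_0-r_j+2\eta)<v<c$, and apply Proposition~\ref{p:hold} with $\beta=1$. Let $\eps_2$ be much smaller than $\eps_1$ and $\eps'$, and put $A=1/\eps_2$. Below, the constants in $O(\eps_2)$ do not depend on $\eps_1$ or $\eps_2$.

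There are only polylogarithmically many grid times in $[\ell^2,\ell^4]$. So with probability $1-o(1)$, the event $\mathcal H$ occurs and \eqref{e:typical} holds with $\eps_2$ at all of them. By Lemma~\ref{l:slow} with $L=N^{\eps_2}$ and $\eps_2^2$ in place of $\eta$, we may also assume that for each such time $t_1$,
\begin{equation}\label{e:line}
Z_t-O(1)\le f(t)\le f(t_1)+c(t-t_1)+O(\eps_2)\ell\qquad\text{for }t\in[t_1,t_1+2A\ell]\cap[0,\ell^4],
\end{equation}
where the first inequality is needed only at grid times. At these times $Q_j=f-\ell/\lambda$.

\step{Step (1): The shape of the wave.}
Let $t_1\in[2\ell^2,\ell^4/2]$ be a grid time. We claim that for $U\in[A\ell/2,A\ell]$ and $q\in[C\eps_2,1/\lambda]$,
\begin{equation}\label{e:shape}
b\ge N^{\lambda q-O(\eps_2)}\ge J\quad\text{at a grid point within $O(1)$ of }\big(t_1+U,\ f(t_1)+cU-q\ell\big).
\end{equation}

Recall that $n\le C(b+\ex)$. By \eqref{e:typical}, the excess and the demes with $b<J$ contribute at most $N^{O(\eps_2)}e^{\lambda Z_{t_1}}$ to $W_\lambda(t_1)$. Demes with lead below $-2\ell/\lambda$ contribute even less. Taking either the best of the remaining $O(\ell)$ demes, or the seed from Proposition~\ref{p:hold}(i), we find a seed $(t',x)$ with $t_1-C_0\le t'\le t_1$ and
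\[
b(t',x)e^{\lambda x}\ge N^{-O(\eps_2)}e^{\lambda f(t_1)}.
\]
In particular $f(t_1)-(1/\lambda+O(\eps_2))\ell\le x\le f(t_1)+O(1)$.

Join this seed to the point in \eqref{e:shape} by a segment. By \eqref{e:line}, leads along the segment are at least $-(1/\lambda+O(\eps_2))\ell$. So \eqref{e:typical} gives $\ex\le N^{\theta/\lambda+O(\eps_2)}=o(N)$ there. The segment has velocity $w=c+O(\eps_2)$, and $r_j-I(w)=-\lambda(w-c)+O(\eps_2^2)$. Lemma~\ref{l:ray}, with $\eps_2^2$ in place of $\eta$, gives \eqref{e:shape}.

\step{Step (2): The fitter classes fall behind.}
Let $t\in[3\ell^2,\ell^4/2]$. We show that $u(t,x)\ge r_j-\eta$ for all $x\in[z,Q_j(t)-\eps_1\ell]$. For $x\le Z_{t-C_0\ell}$ this is Proposition~\ref{p:hold}(ii).

For larger $x$, let $t_1$ be a grid time within $h$ of $t-A\ell$, and define $U$ by $x=f(t_1)+cU-\ell/\lambda$. By \eqref{e:line}, $U\le A\ell-(\eps_1-O(\eps_2))\ell/c$. By \eqref{e:shape} with $q=C\eps_2$, we have $Z_{t-C_0\ell}\ge f(t_1)+c(A-C_0)\ell-O(\eps_2)\ell$, so $U\ge A\ell/2$. Now \eqref{e:shape} with $q=1/\lambda$, and Lemma~\ref{l:persist}, give $u(\cdot,x)\ge r_j-\eta$ from time $t_1+U+O(\eps_2)\ell$ onwards. This time is less than $t$.

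No time is exposed. Hence, during $[3\ell^2,\ell^4/2]$, every individual of class below $j$ to the right of $z$ is in a deme with $u\ge r_j-\eta$. Apply Lemma~\ref{l:first} with $g=r_0-r_j+\eta$ and the optimal exponent. With probability $1-o(1)$, on that interval,
\[
R_t^{<j}\le Z_{3\ell^2}+C\ell+c(r_0-r_j+2\eta)(t-3\ell^2).
\]
The marker moves faster than this bound, so $R_t^{<j}\le Z_t-\ell^3$ for $t\in[\ell^4/4,\ell^4/2]$. Finally, use \eqref{e:shape} with $t_1$ near $\ell^4/4$, $U=A\ell$ and $q=C\eps_2$. By \eqref{e:line}, the resulting seed makes its time $(j,\eps')$-ready.
\end{proof}

\subsection{A click}

Fix $i<K$. In this subsection write
\[
r'=r_{i+1},\quad c=c_i,\quad c'=c_{i+1},\quad\lambda=\lambda_i,\quad\theta=\theta_i^-,\quad w^+=H'(\theta_i^+),\quad\tilde\theta=2\theta-\lambda .
\]
For $\vartheta\in(0,\lambda_{i+1})$, put
\[
\mathsf t(\vartheta)=\frac1{r'-I(H'(\vartheta))},\qquad\mathsf x(\vartheta)=H'(\vartheta)\,\mathsf t(\vartheta).
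\]
In units of $\ell$, a family of class $i+1$ started at the origin reaches size $N$ per deme along the curve $(\mathsf t,\mathsf x)$. Both coordinates increase to infinity as $\vartheta\uparrow\lambda_{i+1}$. Assumption~\ref{a:weak} gives, by Lemma~\ref{l:small},
\begin{equation}\label{e:small}
\tilde\theta>0,\qquad H(\tilde\theta)+r'\le w^+\tilde\theta,\qquad\mathsf x(\theta)-\mathsf x(\tilde\theta)\ge2/\lambda,\qquad c-r'/\lambda<c'.
\end{equation}
By convexity, $H(\vartheta)+r'\le w^+\vartheta$ on $[\tilde\theta,\lambda]$. Write $t_*=\mathsf t(\theta)$ and $x_*=\mathsf x(\theta)$. From the identity $\vartheta\mathsf x=(H(\vartheta)+r')\mathsf t-1$ we obtain
\begin{equation}\label{e:curve}
x_*=ct_*-\frac1\theta,\qquad\frac{d\mathsf x}{d\mathsf t}=\frac{H(\vartheta)+r'}{\vartheta}\in[c',w^+]\quad\text{for }\vartheta\in[\tilde\theta,\lambda_{i+1}).
\end{equation}

\begin{lemma}\label{l:click}
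For $\eps_0,C_*>0$ there is $\eps>0$ with the following property. After an $(i,\eps)$-ready stopping time, with probability at least $N^{-\alpha_i-\eps_0}$, a seed $(t_1,x_1)$ of level $i+1$ appears within time $\ell^2$ such that
\[
R_t^{<i+1}\le x_1-C_*\ell\qquad\text{for all }t\in[t_1,t_1+C_*\ell].
\]
\end{lemma}

\begin{proof}
Fix $a\in(0,1/\lambda)$ with $\theta_i^+a<\eps_0/2$. Fix $\eta_0>0$ with $\gamma:=c-(r'-2\eta_0)/\lambda<c'$, and a large constant $A$. We choose $\eps$ last, and constants in $O(\eps)$ may depend on $a$ and $A$.

With probability bounded away from zero, after one unit of time there is a living offspring of class $i+1$ at the position $z$ of the ready state, and $W_\lambda\le N^{2\eps}e^{\lambda z}$. Reset time to zero at this moment. Call this offspring and its descendants \emph{new}, and all other individuals \emph{old}.

\step{Step (1): The new family gets ahead.}
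Let $t_L$ be a grid time within $h$ of $(1/\theta+a)\ell/(w^+-c)$, and put $x_L=z+w^+t_L$. Let $\Xi$ be the number of members of class $i+1$ of the new family at time $t_L$ whose ancestral line stays within $\ell^{2/3}$ of $z+w^+t$. Since $I(w^+)-r'=\theta_i^+(w^+-c)$, exponential tilting of the walk gives
\[
\EE\,\Xi=N^{-\alpha_i-\theta_i^+a+o(1)}.
\]

Bias the law of the family by $\Xi$. By the spine decomposition \cite{HR}, the family then consists of one such ancestral line, from which independent free families of classes $i+1$ and $i+2$ branch off at constant rates. The marks are unaffected, and after time $t_L$ the whole family is free.

Let $\vartheta$ belong to a finite $\eps$-net of $[\tilde\theta,\lambda]$ containing $\lambda$. By \eqref{e:mean} and $H(\vartheta)+r'\le w^+\vartheta$, the biased mean of $\sum_xn_{\rm new}(t,x)e^{\vartheta x}$ is at most $N^{o(1)}e^{\vartheta(z+w^+t)}$ for $t\le t_L$. Apply Doob's inequality to the free families on unit time intervals. With biased probability $1-o(1)$, we get $\Xi\le N^{2\eps}$ and, for all $x$,
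\begin{equation}\label{e:new}
\begin{aligned}
n_{\rm new}(t,x)&\le N^\eps e^{\lambda(z+w^+t-x)}&&\text{for }t\le t_L,\\
n_{\rm new}(t,x)&\le N^\eps e^{\vartheta(x_L-x)+(H(\vartheta)+r')(t-t_L)}&&\text{for }t_L\le t\le t_L+A\ell .
\end{aligned}
\end{equation}
With biased probability $1-o(1)$, two further properties hold. The family of the endpoint of the spine has at least $(2d+1)J$ members of class $i+1$ at time $t_L+\tau$. Neither the spine nor that family has a mark below $N^{-1/3}$ up to this time.

Undoing the bias, all these properties hold with probability at least $\frac12N^{-2\eps}\EE\,\Xi$. From now on we condition on the whole new family and its marks, and assume that they hold. This conditioning does not affect the clocks of the old individuals, so Lemma~\ref{l:first} still applies to them.

\step{Step (2): The old individuals stay behind a line.}
By (G2), the classes below $i$ remain to the left of $z-\ell^2/2$ for time $O(\ell)$. Lemma~\ref{l:first} with $g=r_i$ shows that, with probability $1-o(1)$,
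\begin{equation}\label{e:old}
\sum_xn_{\rm old}(t,x)e^{\lambda x}\le N^{O(\eps)}e^{\lambda(z+ct)}\qquad\text{for }t\le t_L+A\ell .
\end{equation}
By \eqref{e:new} and \eqref{e:old}, $n\le N^{O(\eps)}$ along the spine and around its endpoint. So the spine survives, and there is a seed of level $i+1$ at time $t_L+\tau$ within distance $o(\ell)$ of $x_L$.

Move the origin to $(t_L,x_L)$, and measure time and space in units of $\ell$. By \eqref{e:curve}, the line in \eqref{e:old} becomes
\[
\mathsf L(t)=x_*-a+c(t-t_*).
\]

\step{Step (3): The new family builds a barrier.}
Put $x_0=x_*-a-1/\lambda$, which is at least $\mathsf x(\tilde\theta)$ by \eqref{e:small}. Let $\zeta$ be the first time $t\ge t_*$ at which an old individual is at or beyond
\[
\mathsf B(t)=x_*-a/2+c'(t-t_*),
\]
or $A$ if this is smaller. For each $\vartheta$ with $\mathsf x(\vartheta)\ge x_0$ and $\mathsf t(\vartheta)\le A$, consider the segment from the origin to $(\mathsf t(\vartheta),\mathsf x(\vartheta))$. We check that $n_{\rm old}=o(N)$ near it before time $\zeta$.

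Suppose that $\vartheta\le\theta$. By \eqref{e:curve}, $t_*-\mathsf t(\vartheta)\ge(x_*-\mathsf x(\vartheta))/w^+$. So the endpoint is at most $(1-c/w^+)/\lambda$ behind the line $\mathsf L$, while the origin is ahead of it. By \eqref{e:old}, $n_{\rm old}\le N^{1-c/w^++O(\eps)}$ along the segment.

Suppose that $\vartheta\ge\theta$. Up to time $t_*$, the segment is at least $a$ ahead of $\mathsf L$. After that it is ahead of the curve, and hence at least $a/2$ ahead of $\mathsf B$. So it meets no old individual before time $\zeta$.

By \eqref{e:new}, $n_{\rm new}\le N^{t/\mathsf t(\vartheta)+O(\eps)}$ near the segment at time $t$. This is $o(N)$ up to time $(1-C\eps)\mathsf t(\vartheta)$. Provided that this time precedes $\zeta$, Lemma~\ref{l:ray} at level $i+1$ gives $b\ge N^{1-O(\eps)}$ at that point of the segment. By Lemma~\ref{l:persist}, the deme $\mathsf x(\vartheta)$ then has $u\ge r'-\eta_0$ from time $\mathsf t(\vartheta)+O(\eps)$ onwards.

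By \eqref{e:curve}, for $t\ge t_*$ the curve passes $\mathsf B(t)$ no later than time $t-a/(2w^+)$. For small $\eps$ we conclude that
\[
u\ge r'-\eta_0\quad\text{on }[x_0,\mathsf B(t)],\qquad\text{for all }t\in[t_*,\zeta).
\]

\step{Step (4): The old individuals are trapped.}
Apply Lemma~\ref{l:first} to the old individuals on $[t_*,\zeta]$, with $g=r_i-r'+\eta_0$, $\eta=\eta_0$ and $L=N^\eps$. The resulting speed is $\gamma$. By \eqref{e:old} and the choice of $x_0$, both the initial sum and the boundary term are at most $N^{\lambda(x_*-a)+O(\eps)}$. So with probability $1-o(1)$, the old individuals stay to the left of
\[
x_*-a+O(\eps)+\gamma(t-t_*)<\mathsf B(t).
\]
Hence $\zeta=A$.

Step (3), applied to the segment with $\mathsf t(\vartheta)=A-C_*$, now gives a seed shortly before time $A-C_*$ and to the right of $x_*+c'(A-C_*-t_*)-1$. All individuals of class at most $i$ are old, and $\gamma<c'$. So this seed has the required property if $A$ is large. The total probability is at least $N^{-\alpha_i-\theta_i^+a-3\eps}$.
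\end{proof}

\subsection{Repeated trials}

\begin{proposition}\label{p:remove}
Let $1\le k\le K$, $\alpha_{k-1}<\beta'<\beta<\alpha_k$ and $\gamma\in(c(r_0-r_k),c_k)$. Let $v\in(\gamma,c_k)$ be as in Proposition~\ref{p:hold}. After a $k$-start with a fixed margin, with probability $1-o(1)$, the event $\mathcal H$ occurs and there is a time $t_1\le\sigma+N^{\beta'}$ such that
\[
R_t^{<k}\le Z_{t_1}+\gamma(t-t_1)\qquad\text{for all }t\in[t_1,\sigma+N^\beta].
\]
\end{proposition}

\begin{proof}
Take $\eta$ with $c(r_0-r_k+2\eta)=\gamma$, and let $\lambda$ be the corresponding minimiser. Put $B_t=Z_{t-(C_0+1)\ell}$ and $C_1=3/\lambda$. On $\mathcal H$ we have $u(t,\cdot)\ge r_k-\eta$ on $[z,B_t]$ for $t\ge\sigma+\ell^2$.

For $j\le k$, say that level $j$ is \emph{cleared} at the first grid time $t_j^*\ge\sigma+\ell^2$ at which $R_t^{<j}\le B_t-C_1\ell$. Apply Lemma~\ref{l:first} from that time, with $x_0=z$ and $L=N$, until one of these individuals passes $B$ or the barrier fails. Since $B$ moves at speed at least $v>\gamma$, on $\mathcal H$ and outside an event of probability $O(1/N)$,
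\begin{equation}\label{e:blocked}
R_t^{<j}<B_{t_j^*}+\gamma(t-t_j^*)\le B_t\qquad\text{for all }t\in[t_j^*,\sigma+N^\beta].
\end{equation}
It remains to clear level $k$ by time $\sigma+N^{\beta'}$.

Take $\eps_0>0$ with $\alpha_{k-1}+2\eps_0<\beta'$. Choose $\eps'<\eps_0$ so small that Lemma~\ref{l:click} applies to $(i,\eps')$-ready times for all $i<k$, with $C_*=C_0+C_1+2$. Let $\eps$ be given by Lemma~\ref{l:ready} for $k$ and $\eps'$. Divide $[\sigma+\lceil\ell\rceil^2,\sigma+N^{\beta'}]$ into rounds of length $\lceil\ell\rceil^5$. If $R\le Z+\eps\ell/2$ at the beginning of a round, then on $\mathcal H$ that time is $(k,\eps)$-exposed, by \eqref{e:Q}. By \eqref{e:typical} and Markov's inequality, with probability $1-o(1)$ this happens for at least half of the rounds.

In a round that begins at an exposed time, an $(i,\eps')$-ready time $t$ with $i\le k$ occurs with conditional probability at least $N^{-\eps'}$. Suppose that the conclusions of Proposition~\ref{p:hold}(i), (ii) and \eqref{e:blocked} do not fail before the end of the round. There are two cases.

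If $i=k$, then $R_t^{<k}\le R_t-\ell^2$. By (G2), $R_t\le B_t+O(\ell^{3/2})$. So level $k$ is cleared.

If $i<k$, there is an individual of class $i$ within distance $\eps'\ell/\lambda_i$ of $R_t$. It is ahead of $B_t$ if $\eps'$ is small, so by \eqref{e:blocked} level $i+1$ has not yet been cleared. By Lemma~\ref{l:click}, this level is cleared within the round with probability at least $N^{-\alpha_i-\eps_0}$, because a seed of level $i+1$ is also a seed of level $k$.

By \eqref{e:mono}, $\alpha_i\le\alpha_{k-1}$. So until level $k$ is cleared, each such round either clears a new level, or witnesses one of the failures above, with conditional probability at least $N^{-\alpha_{k-1}-2\eps_0}$. The failures have total probability $o(1)$, and there are $N^{\beta'-o(1)}$ such rounds. Hence all $k$ levels are cleared with probability $1-o(1)$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

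\begin{proposition}\label{p:block}
Let $1\le k\le K$, $\beta\in(\alpha_{k-1},\alpha_k)$, $T=N^\beta$ and $\eta>0$. Uniformly over finite initial configurations with $\sum_xn(0,x)e^x\le1$, the following holds with probability $1-o(1)$. We have $\sup_{t\le T}R_t\le(c_k+\eta)T$, and at most $\eta T$ demes $x>0$ are first entered during $[0,T]$ by individuals of class less than $k$.
\end{proposition}

\begin{proof}
With probability $1-o(1)$, $W_1\le N$ and hence $R\le\ell$ during $[0,1]$. Fix $\beta'\in(\alpha_{k-1},\beta)$ and a small $\eps>0$. Let $\mathcal O$ be the set of $(k-1,\eps)$-exposed times in $[1,T]$. We claim that with probability $1-o(1)$, the set $\mathcal O$ is covered by $2N^{\beta'}$ unit intervals.

By \eqref{e:Q}, each time in $\mathcal O$ is $(k,2\eps)$-exposed. At the first such time, try to produce a $k$-start by Lemma~\ref{l:force}. If the attempt fails, try again at the next time in $\mathcal O$ after it ends. Each attempt lasts at most $\ell$, and with probability $1-o(1)$ at most $N^{C\eps}$ attempts are made. If one succeeds, at time $\sigma$, we apply Proposition~\ref{p:remove}. It shows that $R_t^{<k}\le Z_t-\ell^2$ for $t\ge\sigma+N^{\beta'}+\ell^3$. At these times $Q_k(t)\ge Z_t-C\ell$, so they are not in $\mathcal O$. This proves the claim.

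Since $W_{\lambda_k}(1)\le N^C$, the bound on $R$ follows from Lemma~\ref{l:slow}. By \eqref{e:Q}, an individual of class less than $k$ can be the first to enter a deme $x>0$ after time $1$ only at a time in $\mathcal O$. By (G2), at most $d$ such demes are first entered in any unit interval. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:scales}]
With probability $1-o(1)$, at time $1$ the initial individual is alive and there are at most $\ell$ individuals, all within distance $\sqrt\ell$ of the origin. Taking $z=-5d$, this is a $k$-start with margin $1/2$ for every $k\le K$.

Proposition~\ref{p:hold} gives $R_T\ge vT-o(T)$ with probability $1-o(1)$, for $v$ arbitrarily close to $c_k$. The matching upper bound is Proposition~\ref{p:block} if $k\ge1$. If $k=0$, it follows from $\EE W_{\lambda_0}(T)\le Ce^{\lambda_0c_0T}$. The bound on $R_T^{<k}$ follows from Proposition~\ref{p:remove}, because $Z_{t_1}=O(N^{\beta'})$ with probability $1-o(1)$.
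\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) By \eqref{e:mono}, we can choose $\beta\in(\alpha_{K-1},\alpha_K)$. Put $T=N^\beta$. Let $X_0$ be an integer with $W_1(0)\le e^{X_0}$. Let $X_{j+1}$ be the least integer $X\ge X_j$ such that $W_1(t)\le e^X$ throughout $[jT,(j+1)T]$. No individual has passed $X_j$ by time $jT$, and the configuration at that time, seen from $X_j$, satisfies the hypothesis of Proposition~\ref{p:block}.

Let $\xi_j=X_{j+1}-X_j$. Let $\phi_j\le\xi_j$ be the number of demes in $(X_j,X_{j+1}]$ that are \emph{not} founded during $[jT,(j+1)T]$ by an individual of class at least $K$. Doob's inequality for the free process gives
\[
\PP\big(\xi_j>(H(1)+1)T+1+y\mid\mathcal F_{jT}\big)\le e^{-y}.
\]
By (G1), with conditional probability $1-o(1)$, $X_{j+1}$ is at most $2\ell$ beyond the larger of $X_j$ and the maximum of $R$ over the block. Proposition~\ref{p:block} therefore gives, for large $N$ and all $j$,
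\[
\EE[\xi_j\mid\mathcal F_{jT}]\le(c_K+\eps)T\qquad\text{and}\qquad\EE[\phi_j\mid\mathcal F_{jT}]\le\eps T .
\]
The conditional second moments are bounded uniformly in $j$. For $t\le jT$ we have $R_t\le X_j$ and $F_t\le X_0^++\sum_{i<j}\phi_i$. The strong law of large numbers for martingale differences proves (i).

(ii) Take $k=0$ in Lemma~\ref{l:persist}, and put $t_0=\lceil\ell^2\rceil$. As in the proof of Theorem~\ref{t:scales}, with probability $1-o(1)$ there is a seed within distance $C\ell$ of the origin by time $1+\tau$. Then $n_0(t_0,0)\ge\delta_0N$.

Call $(j,x)$ \emph{open} if all cells are good in the box that the last part of Lemma~\ref{l:persist} attaches to $(t_0+jT_1,x)$. Each box contains boundedly many cells, and each cell lies in boundedly many boxes. By Lemma~\ref{l:cells}, any $p$ given sites are all closed with probability at most $\delta_N^p$, where $\delta_N\to0$.

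This is the only input to the contour argument for oriented percolation \cite[Section~10]{Durrett}. That argument shows that, with probability $1-o(1)$, there is an infinite open path from $(0,0)$ with steps $(1,1)$ and $(1,2)$. By \eqref{e:double}, $n_0\ge\delta_0N$ at each point of this path, and class $0$ remains present there until the next step. This proves (ii) with $c_-=1/T_1$.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{l:mono}
For every $s\in(0,1)$, the sequence $(\alpha_k)_{k\ge0}$ is strictly increasing and is bounded above by $(1+\sqrt s)/(1-\sqrt s)$.
\end{lemma}

\begin{proof}
We have $r_k=\lambda_kH'(\lambda_k)-H(\lambda_k)=m\lambda_k^2\int_0^1y\cosh(\lambda_ky)\,dy$, so $\lambda_k$ is strictly decreasing in $k$. By Taylor's formula at $\lambda_k$, the ratios $\theta_k^\pm/\lambda_k$ are the two solutions of $G_{\lambda_k}(\xi)=s$, where
\[
G_\lambda(\xi)=\frac{\int_1^\xi(\xi-y)\cosh(\lambda y)\,dy}{\int_0^1y\cosh(\lambda y)\,dy}.
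\]
This function decreases on $(0,1)$ and increases on $(1,\infty)$.

For $\xi\ne1$ and $\lambda>0$, the derivative $\partial_\lambda\log G_\lambda(\xi)$ is the difference between the means of the increasing function $y\tanh(\lambda y)$ under the normalised integrands of the numerator and the denominator. The first of these laws strictly dominates the second. For $\xi>1$ this is clear from their supports. For $\xi<1$ it holds because their likelihood ratio is proportional to the increasing function $(1-\xi/y)^+$.

So $G_\lambda(\xi)$ increases strictly with $\lambda$, and both roots move away from $1$ as $\lambda$ decreases. Finally, $G_0(\xi)=(\xi-1)^2$, for which the roots are $1\pm\sqrt s$.
\end{proof}

\begin{lemma}\label{l:small}
For $m>0$ and $\mu\in(0,1)$ there is $s_*\in(0,1/9]$ such that \eqref{e:small} holds for all $s\le s_*$ and all $i<K$.
\end{lemma}

\begin{proof}
Let $s\to0$. Since $r_i\in[r_0/2,r_0]$, the following estimates are uniform in $i<K$. Put $\delta=(2sr_i/H''(\lambda))^{1/2}$, which is of order $\sqrt s$. Taylor expansion gives $\lambda-\theta\sim\delta$ and $\theta_i^+-\lambda\sim\delta$. Hence $\tilde\theta>0$ and $w^+-c\sim H''(\lambda)\delta$, whereas $H(\tilde\theta)+r'-c\tilde\theta=O(s)$. This gives the first two inequalities.

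The function $I(H'(\vartheta))=\vartheta H'(\vartheta)-H(\vartheta)$ has value $r_i$ and derivative $\lambda H''(\lambda)$ at $\vartheta=\lambda$. So
\[
\mathsf x(\theta)\sim\frac{c}{\lambda H''(\lambda)\delta}\qquad\text{and}\qquad\mathsf x(\tilde\theta)\sim\frac{c}{2\lambda H''(\lambda)\delta},
\]
and their difference tends to infinity. Finally, $c-c'=O(s)$, while $r'/\lambda$ is bounded away from zero.
\end{proof}

\end{document}
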